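# Exact dimensional reduction and a first-order transition in a model with infinitely many absorbing states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously Lipowski's model, in which a site redraws its bond variables when their sum exceeds $r$. We allow the bond density $aw^{a-1}$, the original model being $a=1$. For $k<r<k+1\le d$, the logarithm of the lifetime of a $d$-dimensional system of size $L$ is at most of order $L^{d-k}$. This order is exact when $ad$ is large, in particular for the original model in high dimensions. On the square lattice with large $a$, the steady-state transition lies exactly at $r_c=2$ and is discontinuous, whereas spreading into the zero state has an infinite-order transition exactly at $r=1$. We also prove that spurious dynamical transitions occur in the original two-dimensional model.

---

Continuous transitions into an absorbing state are expected to belong, generically, to the directed-percolation (DP) class [1]. Field-theoretic arguments extend this expectation to the steady state of models with infinitely many absorbing states [2]. Spreading from a seed is less universal, since in two dimensions even its measured threshold depends on the surrounding absorbing state [3].

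A notable exception to DP scaling is the bond model of Ref. [4]. On the square lattice Lipowski [5] measured $r_c=1.3867(5)$ and $\beta=0.273(5)$, and conjectured a dimensional reduction to (1+1) DP. He also found spreading thresholds up to 30% away from $r_c$. Whether dimensional reduction can occur in stochastic lattice models was then listed as an open question [6].

Larger simulations by Hurtado and Muñoz [7] gave $\beta=0.40(2)$ and excluded the one-dimensional exponents. These authors attributed the anomaly to superabsorbing sites, which a single neighbour cannot activate, and noticed that a band of width two can freeze forever. They also predicted a first-order transition where finite frozen clusters become possible, as happens in a multiplicative variant of the model [8]. To our knowledge, the location and order of the steady-state transition of the bond-sum model have been studied only numerically and heuristically.

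In the present paper we prove that the model does undergo a dimensional reduction, which governs its lifetime. We determine the steady-state transition exactly for a range of continuous bond distributions, and we prove that the dynamic Monte Carlo method can give a wrong critical point. We do not determine $\beta$ for uniform bonds on the square lattice.

The closest rigorous results concern monotone systems. They include the stability of eroders and of threshold contact processes [9], and the anomalously large probability of aligned blocks in Toom-type models [10]. A lifetime exponential in the linear size was recently obtained phenomenologically for clusters in a threshold model [11]. Our dynamics is not monotone, and at the critical point its healing rates are not bounded below. We handle both difficulties with a hierarchical construction in the spirit of Gács [12].

The model is defined on $\mathbb Z^d$, $d\ge2$, or on the torus of side $L$. Each bond $e$ carries a value $w_e\in[0,1]$. A site $x$ is *active* if
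$$\omega_x=\sum_{e\ni x}w_e>r ,$$
where $r>0$. Every site has a rate-one Poisson clock. Each ring proposes independent *marks* for the $2d$ bonds of the site, with
$$\mathbb P(\text{mark}\le w)=w^a,\qquad a\ge1 .$$
If the site is active, it *fires*: its bonds take the proposed values. Unless stated otherwise, the initial values are independent and distributed like the marks. We write $p(r,t)$ for the density of active sites on $\mathbb Z^d$, and $\mathcal T_L$ for the time of the last firing on the torus.

We begin with the steady state.

**Theorem 1.**

(i) If $r>d$, then $\int_0^\infty p(r,t)\,dt<\infty$ and $p(r,t)\to0$. For $d=2$, $a=1$, this holds for all $r\ge1.95$.

(ii) For each integer $\theta\ge1$ there is a constant $A_\theta$ such that, if $d\ge\theta$ and $ad\ge A_\theta$, then $p(r,t)\ge0.99$ for all $r\le\theta$ and $t\ge0$.

Thus, on the square lattice with $a\ge A_2/2$, the critical point is exactly $r_c=2$. There the order parameter jumps from at least $0.99$ to $0$.

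**Theorem 2.** Let $k\ge0$ be an integer with $k<r<k+1\le d$.

(i) For every $a$, $\ \mathbb E\,\mathcal T_L\le\exp(CL^{d-k})$. On $\mathbb Z^k\times(\mathbb Z/L\mathbb Z)^{d-k}$, every site fires only finitely often, almost surely.

(ii) If $ad\ge A_{k+1}$, then $\mathbb P\big(\mathcal T_L\ge\exp(cL^{d-k})\big)\to1$ as $L\to\infty$.

The positive constants $c,C$ do not depend on $L$.

An ordinary active phase, such as that of the contact process, lives for a time exponential in the volume. Here exactly $k$ dimensions are lost. Part (i) applies to the original two-dimensional model at its measured transition. There the lifetime is at most $e^{CL}$, and no cylinder, however wide, has an active phase.

The upper bounds rest on a quantitative version of the frozen bands of Ref. [7].

**Lemma 1.** Let $B$ be a finite set in which each site has at most $k<r$ neighbours outside $B$. There is $\delta=\delta(a,d,r-k)>0$ such that, from any initial state, the total number $N_B$ of firings in $B$ satisfies
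$$\mathbb P(N_B>n|B|)\le(1-\delta^{|B|})^n .$$

*Proof.* Call a firing small if all its marks are at most $(r-k)/2d$. Each firing is small with a fixed probability $\delta>0$, independently of the past. Suppose $x\in B$ has made a small firing and all later firings in $B$ have been small. Then $\omega_x\le k+(r-k)=r$. So no site fires twice within a run of small firings in $B$, and after a run of length $|B|$ no site of $B$ fires again. ∎

*Proof of Theorems 1(i) and 2(i).* Lemma 1 gives $\mathbb EN_B\le|B|\delta^{-|B|}$. Apply this to the translates of $\{0,1\}^k\times(\mathbb Z/L\mathbb Z)^{d-k}$. Until absorption, firings on the torus occur at rate at least one, so $\mathbb E\mathcal T_L$ is at most the mean number of firings. This proves Theorem 2(i).

The mean number of firings of a site up to time $t$ is $N(t)=\int_0^tp(r,u)\,du$. For $r>d$ it is bounded, by Lemma 1 with $B=\{0,1\}^d$. Since $p$ is Lipschitz in $t$, boundedness of $N$ implies $p\to0$.

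Now let $d=2$, $a=1$ and $1.95\le r\le2$. Translation invariance gives
$$\tfrac12\tfrac{d}{dt}\mathbb E\,\omega_0=(2-r)p-\mathbb E(\omega_0-r)_+ .$$
Since $\mathbb E\,\omega_0(0)=2$, it follows that
$$X(t):=\int_0^t\mathbb E(\omega_0(u)-r)_+\,du\le(2-r)N(t)+1 .$$
Let $S$ be a sum of four independent uniform variables, and put
$$\kappa=\mathbb E(S-r)_+=2-r+\frac{r^5-4(r-1)^5}{120}.$$
Consider the event that the latest ring among the origin and its four neighbours was a firing of the origin. It gives
$$\mathbb E(\omega_0(t)-r)_+\ge\kappa\int_0^tp(r,u)e^{-5(t-u)}du ,$$
and hence $X(t)\ge\frac\kappa5\big(N(t)-\frac15\big)$. So $N$ is bounded if $\kappa>5(2-r)$. This holds because the fraction in $\kappa$ increases with $r$ and exceeds $0.209$ at $r=1.95$, while $4(2-r)\le0.2$. ∎

For the lower bounds we need a geometric fact. It is a variant of the standard statement that a subgraph of a hypercube with minimum degree $b$ has at least $2^b$ vertices. A *$j$-frame* is a set of $j$ mutually orthogonal lattice unit vectors. Two points of a box are *opposite* if they lie on two opposite faces.

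**Lemma 2.** Let $\Lambda\subset\mathbb Z^D$ be a box with at least two points along each axis, and let $j\le D$. Suppose a nonempty set $Z\subset\Lambda$ does not contain $2^{D-j+1}$ pairwise opposite points. Then $z+J\subset\Lambda\setminus Z$ for some $z\in Z$ and some $j$-frame $J$.

*Proof.* Call an axis blocked at $z$ if neither neighbour of $z$ along it lies in $\Lambda\setminus Z$. We claim that if every point of a nonempty $Z$ has at least $b$ blocked axes, then $Z$ contains $2^b$ pairwise opposite points. The lemma is the case $b=D-j+1$.

The claim is trivial for $b=0$, which covers $D=0$. We use induction on $D$. If $Z$ meets both faces orthogonal to the first axis, apply the claim with $b-1$ within each of them. Otherwise take the nonempty slice of $Z$ closest to a face that $Z$ misses. The first axis is blocked nowhere in this slice, so the claim applies to the slice with the same $b$. ∎

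The idea of the construction is as follows. A live box sustains activity whatever happens outside it, and dies only through a rare fault. A dead box can be revived by live copies of itself, shifted by one lattice spacing in $\theta$ orthogonal directions. These two rules reproduce themselves when the box is roughly doubled.

Fix $r\le\theta\le d$. Divide time into steps of length $\tau$. In the construction $t$ is an integer, and step $t$ is the interval $((t-1)\tau,t\tau]$. We extend the clocks and marks to negative times, where they have no effect. We count the initial value of each bond as an extra mark proposed in step $0$.

The *noise* of a set consists of the ring times of the sites in or adjacent to it, together with the marks proposed for the bonds touching it. Noises in disjoint time intervals are independent, and so are the noises of sets at distance at least 3.

At each level $n\ge0$ we define a box shape, all of whose translates are called level-$n$ boxes, and numbers $T_n,\epsilon_n,f_n$. We also define when a box is *alive*. Every box is declared alive at $t=0$. The following two properties will hold.

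**(P1)** A *fault* of $P$ at $t$ is an event determined by the noise of $P$ in the steps $(t-T_n,t]$. It is decreasing in the marks and has probability at most $\epsilon_n$. Moreover:

- If $P$ is alive at $t-1$ and has no fault at $t$, it is alive at $t$.
- If $P$ is alive at $t\ge1$, all bonds touching it are at least $f_n$ at the end of step $t$.
- If $P$ is alive at $t\ge T_n$, some site of $P$ fires in the steps $(t-T_n,t]$.

**(P2)** Let $J$ be a frame of size $\theta$ or $\theta+1$, and let $0<s<1$. A *transfer* $G(P,J,s,t)$ is an event determined by the noise of $P$ and of the boxes $P+u$, $u\in J$, in the steps $(t-T_n,t]$. It is increasing in the marks and has probability at least $s^{|J|}/2$. If it occurs with $t\ge T_n$, then $P$ is alive at $t$ provided that

- every $P+u$ is alive throughout $[t-T_n,t]$, and
- during the steps $(t-T_n,t]$ the bonds touching $P$ are at least $f$, where
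$$|J|(1-s)+(2d-|J|)f\ge r. \tag{1}$$

Put $s_*=1/(\theta+1)$. For $|J|=\theta+1$ and $s=s_*$, condition (1) holds with $f=0$.

*Level zero.* Boxes are sites, and $T_0=2$. Let $\mu_e$ be the smallest mark proposed for $e$ in steps $t-1$ and $t$, with $\mu_e=1$ if there is none. The site $x$ has a fault at $t$ if any of the following occurs:

- its clock fails to ring in one of the two halves of step $t$;
- $\sum_{e\ni x}\mu_e\le\theta$;
- $\mu_e<f_0$ for some $e\ni x$.

The site is alive at $t\ge1$ if it fires in step $t$ and has no fault at $t$.

If $x$ is alive at $t-1$, then during step $t$ all its bonds carry marks from steps $t-1$ and $t$. Without a fault it is therefore active throughout step $t$, and it fires. This gives (P1), apart from the bound $\epsilon_0$, which we arrange below.

Let $\sigma$ be the first ring of $x$ after the midpoint of step $t$. Let $W$ be the event that, for each $u\in J$, the last ring of $x+u$ before $\sigma$ proposes a mark above $1-s$ for the bond $\{x,x+u\}$. Let $\mathcal C_0$ be the event that neither $x$ nor any $x+u$ has a fault at $t$. Define
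$$G(x,J,s,t)=W\cap\mathcal C_0 .$$
On $\mathcal C_0$ all the rings just mentioned lie in step $t$. Under the hypotheses of (P2), those of the sites $x+u$ are firings. So either $x$ has fired in step $t$ before $\sigma$, or by (1) it fires at $\sigma$. We bound the probability of transfers at all levels together below.

*From level $n$ to level $n+1$.* Write $T=T_n$ and $\epsilon=\epsilon_n$. Choose $j\in\{\theta,\theta+1\}$ and $D$ with $j\le D\le d$. Choose $s_n$ and $f_{n+1}\le f_n$ so that (1) holds for $|J|=j$, $s=s_n$, $f=f_{n+1}$.

The new box $Q$ is obtained by replacing each of the first $D$ side lengths $\ell$ by $2\ell+2$. Its *subboxes* are all the level-$n$ boxes it contains. Their positions form a $D$-dimensional box $\Lambda$ with $V\ge4^D$ points. Opposite subboxes are at distance at least 3. Put
$$m=2^{D-j+1},\qquad K=\Big\lceil\frac{2m\ln(1/\epsilon)}{\min(s_n,s_*)^{\theta+1}}\Big\rceil,\qquad H=VKT,\qquad T_{n+1}=3mH .$$

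A *round* is an interval of $KT$ steps. We say that $(P,J,s)$ *misses* at $t$ if none of the transfers $G(P,J,s,t-iT)$, $0\le i<K$, occurs. These transfers are independent, so for $s\in\{s_n,s_*\}$ a miss has probability at most $\epsilon^m$.

The box $Q$ has a fault at $t$ in each of three cases:

(a) There are $m$ faults of subboxes in $(t-2mH,t]$, any two of which belong to opposite subboxes or are at least $T$ steps apart.

(b) A mark below $f_{n+1}$ is proposed in step $t-1$ or $t$ for a bond touching $Q$.

(c) Some $(P,J,s_n)$ misses at $t$, where $|J|=j$, and $P$ and all $P+u$, $u\in J$, are subboxes of $Q$.

This event has the locality and monotonicity required in (P1). The faults in (a) are independent, so (a) and (c) together have probability at most $(2mHV\epsilon)^m+3^DV\epsilon^m$. Since $V\le T_{n+1}/12$, we may take any
$$\epsilon_{n+1}\ge(T_{n+1}^2\epsilon_n)^m+2d|Q|(4\tau+1)f_{n+1}^{\,a}. \tag{2}$$

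Call $Q$ *whole* when all its subboxes are alive. Declare it alive at $t$ if it is whole at some $t_0\in[0,t]$ and has no fault in $(t_0,t]$. By (b) and the level-$n$ property (P1), its bonds are then at least $f_{n+1}$ throughout the steps $(t_0,t]$. The first two assertions of (P1) follow, and the third follows from the next lemma.

**Lemma 3.** Let $Q$ be alive at $t$, and let $t_0\le t$ be the last time it was whole. Then $t-t_0<2mH$. If no subbox has a fault in $(t-H,t]$, then $t_0=t$.

*Proof.* The box $Q$ has no fault in $(t_0,t]$. Call an interval of $H$ steps quiet if it contains no fault of a subbox.

Suppose a quiet interval $(t_1-H,t_1]$ lies in $(t_0,\min(t,t_0+2mH)]$. Every subbox that is dead at some time in $[t_1-H,t_1]$ has had a fault in $(t_0,t_1]$. Since (a) does not occur at $t_1$, no $m$ of these subboxes are pairwise opposite.

Cut the interval into $V$ rounds. If some subbox is dead at the start of a round, Lemma 2 gives a dead $P$ and a $j$-frame $J$ such that all $P+u$ are live subboxes. No subbox dies during the round. Since (c) does not occur at its end, (P2) revives $P$. Hence $Q$ is whole at $t_1>t_0$, a contradiction.

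If $t\ge t_0+2mH$, each interval $(t_0+2iH,\,t_0+(2i+1)H]$ with $0\le i<m$ therefore contains a fault of a subbox. Then (a) occurs at $t_0+2mH$, which is impossible. So $t-t_0<2mH$, and $(t_0,t]$ contains no quiet interval.

Finally, if $(t-H,t]$ is quiet, then $t_0>t-H$, and $Q$ stays whole until $t$. ∎

To define transfers for $Q$, call a subbox *uncovered* if it lies in no $Q+u$, $u\in J$. The uncovered positions form a nonempty face of $\Lambda$, possibly a single point or all of $\Lambda$. This face is connected by unit steps orthogonal to $J$. Fix an uncovered subbox $P_0$ and set
$$G(Q,J,s,t)=G(P_0,J,s,t-H)\cap\mathcal C_{n+1}.$$
Here $\mathcal C_{n+1}$ is the event that both of the following hold.

- No subbox of $Q$, or of any $Q+u$, has a fault in $(t-3H,t]$.
- No $(P,J',s_*)$ misses at the end of any of the $V$ rounds forming $(t-H,t]$. Here $P$ ranges over the subboxes of $Q$, and $J'$ over the $(\theta+1)$-frames containing $J$ such that $P+v\subset Q$ for $v\in J'\setminus J$.

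This event has the required locality and monotonicity. Assume the hypotheses of (P2). By Lemma 3, each $Q+u$ is whole throughout $[t-2H,t]$. So all covered subboxes are alive, and $P_0$ is alive from $t-H$ on.

Each of the following rounds revives another uncovered subbox, if one is still dead. When $|J|=\theta+1$, use $J'=J$. When $|J|=\theta$, take a dead uncovered $P$ with a live uncovered neighbour $P+v$, and use $J'=J\cup\{v\}$. Thus $Q$ is whole at $t$, as (P2) requires.

It remains to bound the probability of a transfer. A union bound, with $\theta+2\le V$ and $2D\le V$, gives
$$\mathbb P(\mathcal C_{n+1}^{\,c})\le3(\theta+2)HV\epsilon+2DV^2\epsilon^m\le T_{n+1}^3\epsilon_n .$$
Unfolding the recursion expresses a transfer as $W\cap\mathcal C$, where $\mathcal C=\mathcal C_0\cap\dots\cap\mathcal C_{n+1}$ with suitably placed events. Given the clocks, $W$ and $\mathcal C$ are increasing in the independent marks, and $W$ has probability at least $s^{|J|}$. Increasing events of independent variables are positively correlated [13], so the transfer has probability at least $s^{|J|}\mathbb P(\mathcal C)$. The induction therefore closes provided that (2) holds and
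$$\Sigma:=(\theta+2)\epsilon_0+\sum_{n\ge0}T_{n+1}^3\epsilon_n\le0.01. \tag{3}$$

*Proof of Theorem 1(ii).* Set $\epsilon_{n+1}=\epsilon_n^{3/2}$ and choose the parameters as follows.

- If $\theta<d$, take $D=j=\theta+1$, $s_n=s_*$ and $f_n=0$.
- If $\theta=d$, take $D=j=\theta$, $f_n=\epsilon_n^{1/(90(\theta+1))}$ and $s_n=f_{n+1}$.

In both cases (1) holds for every $r\le\theta$, we have $m=2$, and $V\le(3\cdot2^n+1)^{\theta+1}$. In the second case $s_n^{-(\theta+1)}=\epsilon_n^{-1/60}$.

If $\epsilon_0$ is small enough, depending only on $\theta$, then $T_0\le\epsilon_0^{-1/15}$ and $6VK\le\epsilon_n^{-1/30}$ at every level. By induction,
$$T_{n+1}\le\epsilon_n^{-1/10}=\epsilon_{n+1}^{-1/15}.$$
Decreasing $\epsilon_0$ if necessary, we get
$$(T_{n+1}^2\epsilon_n)^2\le\epsilon_n^{8/5}\le\tfrac12\epsilon_{n+1},\qquad \Sigma\le(\theta+2)\epsilon_0+\sum_n\epsilon_n^{7/10}\le0.005 .$$

Next fix $\tau$ with $2e^{-\tau/2}\le\epsilon_0/2$. This controls the first kind of level-zero fault.

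Given the clock of $x$, the $2d$ variables $\mu_e$ are independent, identically distributed and positive. Their law does not depend on $d$ and increases stochastically with $a$. Hence $\mathbb P(\sum\mu_e\le\theta)\to0$ as $d\to\infty$, uniformly in $a$. At fixed $d$ it also tends to zero as $a\to\infty$, because $\mu_e\to1$ in probability.

The numbers $f_n$ are nonzero only when $d=\theta$. In that case $\mathbb P(\mu_e<f_0)\to0$ as $a\to\infty$, and the last term of (2) is at most
$$2d(6\cdot2^n)^d(4\tau+1)\,\epsilon_n^{a/(60(d+1))}.$$
For large $a$ this is at most $\epsilon_{n+1}/2$ for all $n$. So there is $A_\theta$ such that $ad\ge A_\theta$ ensures (2), (3) and the level-zero bound $\epsilon_0$.

Take nested boxes $\{x\}=Q_0\subset Q_1\subset\cdots$, one of each level. The probability that $Q_N$ is dead at $t$ is at most $t\epsilon_N$, which tends to zero as $N\to\infty$. By Lemma 3,
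$$\mathbb P(Q_{n+1}\text{ alive and }Q_n\text{ dead at }t)\le VH\epsilon_n\le T_{n+1}^3\epsilon_n .$$
So with probability at least $1-\Sigma$, the site $x$ is alive at $t$ and has no fault at $t+1$. It is then active throughout step $t+1$. ∎

*Proof of Theorem 2(ii).* Let $\theta=k+1$, and use the parameters above up to a large level $n_0$. For $n\ge n_0$ take instead
$$D=d,\qquad j=\theta,\qquad s_n=1-r/\theta,\qquad f_{n+1}=0,\qquad \epsilon_{n+1}=(T_{n+1}^2\epsilon_n)^m .$$
Now $m=2^{d-k}$. Put $b_n=\ln(1/\epsilon_n)$ and $b=b_{n_0}=(3/2)^{n_0}b_0$, so that
$$b_{n+1}=m(b_n-2\ln T_{n+1}).$$
As long as the $b_n$ are positive, they satisfy $b_n\le m^nb_0$. Hence $\ln(3mVK)\le C(n+1)$ and
$$\ln T_{n+1}\le b/15+C(n+1)^2,$$
with $C$ independent of $n_0$. For large $n_0$ it follows inductively that
$$\frac{b_n}{m^{n-n_0}}=b-2\sum_{i=n_0}^{n-1}\frac{\ln T_{i+1}}{m^{i-n_0}}\ge b-\frac{4b}{15}-C'n_0^2\ge\frac b2 .$$
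For large $n_0$ we also have $\ln T_{n+1}\le bm^{n-n_0}/12\le b_n/6$. Thus $T_{n+1}^3\epsilon_n\le\epsilon_n^{1/2}$, and (3) still holds.

Let $n$ be the largest integer with $3\cdot2^n\le L$. A level-$n$ box has sides at most $3\cdot2^n-2$, so it fits in the torus together with its adjacent sites. The proof of (P1) used only the noise of the box and the update rule at its sites, so (P1) holds on the torus.

With probability at least $1-\epsilon_n^{1/2}$, the box has no fault up to $t=\lfloor\epsilon_n^{-1/2}\rfloor$. Some site then fires after step $t-T_n$. Since $T_n\le\epsilon_n^{-1/6}$ and $b_n\ge c\,2^{(d-k)n}\ge c'L^{d-k}$, the theorem follows. ∎

We now turn to the dynamic Monte Carlo method. Take an absorbing state on $\mathbb Z^d$ and create a seed by setting the bonds of the origin to 1. Let $P_\infty$ be the probability that firings never stop.

**Theorem 3.**

(i) In the state $w\equiv0$, for every $a$ and $d$, $P_\infty=0$ when $r\ge1$. Moreover, $P_\infty=O((1-r)^n)$ as $r\uparrow1$, for every $n$.

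(ii) If $ad\ge A_1$ and $r<1$, then $P_\infty>0$ in every absorbing state.

(iii) For $d=2$, every $a$ and every $r\in[1/2,2]$, there is an absorbing state, with all $\omega_x<r$, in which $P_\infty>0$.

*Proof.* (i) For $r\ge1$ the activity cannot leave the origin, as noted in Ref. [5], and it dies out there.

Let $1/2\le r<1$, and consider the smallest box containing $[-1,1]^d$ and all sites that have fired. A site outside this box has at most one nonzero bond. Each enlargement of the box therefore requires a separate mark above $r$ to have been installed.

Let $N$ be the number of firings before the $2n$-th enlargement, or the total number if there is no such enlargement. These firings lie in a fixed finite set. Within a run of firings whose marks are all below $1/(4d)$, no site fires twice. As in Lemma 1, $N$ therefore has an exponential tail, uniformly in $r$. Survival requires $2n$ enlargements, so
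$$P_\infty\le\mathbb P(N>M)+\big(2dMa(1-r)\big)^{2n}.$$
Now take $M=(1-r)^{-1/2}$.

(ii) Use the construction of Theorem 2(ii) with $\theta=1$. Take nested boxes $Q_n$, $n\ge n_0$, containing the origin.

For any $\delta>0$, with positive probability all bonds touching $Q_{n_0}$ exceed $\max(r,1-\delta)$ after one unit of time. Indeed, it suffices that its sites ring once each, in a connected order starting at the origin, with such marks, while no adjacent site rings.

Restart time from such a configuration. The deterministic assertions in (P1) and (P2) hold for any initial values. For small $\delta$, the present values on $Q_{n_0}$ dominate independent random ones with probability at least $0.99$. Faults are decreasing in the marks, so $Q_{n_0}$ is alive at $T_{n_0}$ with probability at least $0.99-T_{n_0}\epsilon_{n_0}\ge0.98$.

Suppose $Q_n$ is alive at $T_n$. Suppose also that no subbox of $Q_{n+1}$ has a fault in $(T_n,T_{n+1}]$, and that no $(P,\{u\},s_n)$ with $P,P+u\subset Q_{n+1}$ misses at the end of any of the next $V$ rounds. Then each round revives a dead subbox while one remains, so $Q_{n+1}$ is whole at $T_{n+1}$.

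These conditions do not involve the initial values. They fail with probability at most
$$VT_{n+1}\epsilon_n+2dV^2\epsilon_n^m\le T_{n+1}^3\epsilon_n .$$
By (3), with probability at least $0.97$ every $Q_{n+1}$ is whole at $T_{n+1}$. By (P1) there are then firings after step $T_{n+1}-T_n$ for every $n$, and these times tend to infinity.

(iii) Set all horizontal bonds to $0$ and the vertical bonds of column $i$ to $(r-\gamma_i)/2$, where $\gamma_i=2^{-|i|-1}$. The seed makes $(1,0)$ active, so column 1 fires with positive probability. For $i\ge1$, no column to the right of column $i$ can fire before column $i$ does.

Let $x$ be the first site of column $i$ to fire, and let $y$ be its right neighbour. Until column $i+1$ fires, the other three bonds of $y$ are unchanged. So $y$ is active exactly when $w_{xy}>\gamma_{i+1}$.

The first mark installed on this bond exceeds $\gamma_{i+1}$ with probability at least $1-\gamma_{i+1}$. Afterwards $x$ proposes marks below $\gamma_{i+1}$ at rate at most $\gamma_{i+1}$, while $y$ rings at rate 1. Column $i+1$ therefore fires with conditional probability at least $(1-\gamma_{i+1})/(1+\gamma_{i+1})$. The product of these numbers is positive. ∎

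In the original two-dimensional model, two absorbing states thus give opposite answers at every $r\in[1,2]$. For $1.95\le r\le2$ a seed can survive although the steady state is provably absorbing.

For large $a$ on the square lattice, spreading into $w\equiv0$ misjudges both the location and the order of the transition. It shows an infinite-order transition at $r=1$, while the true one is of first order at $r=2$. For uniform bonds, the ratio of the steady-state threshold to this spreading threshold diverges as $d\to\infty$.

We have not evaluated the constants $A_\theta$, and Theorems 1(ii), 2(ii) and 3(ii) are not established for $a=1$, $d=2$. Theorem 1 does show that no positive exponent $\beta$ is common to all bond distributions on the square lattice. One may conjecture that the anomalous values measured at $a=1$ [5,7] reflect a crossover towards the first-order regime found here.
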